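# Halo floating orbits and generic outspiral around magnetized Kerr black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

A charge on a circular equatorial orbit around a weakly magnetized Kerr black hole can gain energy from the hole and spiral outwards. This effect was found numerically. It was left open whether it survives non-circular motion, or strong magnetic coupling, where those orbits are unstable. We show that it survives both. Stable floating orbits exist for every spin $a>0$ and every cyclotron frequency $\omega_c>0$. For $a\omega_c>1/3$ they leave the equator and outspiral along the cone $\sin^2\theta=1/(3a\omega_c)$. On both branches the late-time radius obeys $r^6\simeq4qaM^2t/B_0$, whatever the mass of the particle. For the leading weak-field equation of motion, we prove without orbit averaging that sufficiently wide bound orbits outspiral, whether eccentric, inclined or chaotic, and that their energy approaches that of a circular orbit. At weak coupling we obtain the floating radius in closed form, and prove that it separates inspiral from outspiral for non-circular orbits too.

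## I. Introduction

A rotating black hole (BH) amplifies waves of low enough frequency. Press and Teukolsky [1] pointed out that an orbiting body might thereby recover from the horizon the energy it radiates to infinity, and so "float". This does not happen for a charge on a circular Kerr geodesic [2], although it can when a massive field is present [3].

An external magnetic field changes the balance, because an outward Lorentz force lets a charge orbit very slowly. The horizon flux can then dominate the flux at infinity [4]. Santos, Cardoso and Natário [5] solved the Teukolsky equation for circular equatorial orbits around a Kerr BH in Wald's field [6]. For $a=0.7M$ and $M\omega_c=0.1$ they found that orbits beyond about $9M$ gain energy, and they reported similar behavior for other parameters. As in their work, we call an orbit *floating* if it gains energy.

Two questions were left open in Ref. [5]. First, the orbits studied there are vertically unstable at large $M\omega_c$, while electrons near astrophysical BHs can reach $M\omega_c\sim10^{11}$. Second, it was not known whether radiation drives a general orbit towards these solutions, or whether non-circular orbits extract energy at all.

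Here we address both questions and obtain three results.

1. Stable floating orbits exist for all $0<a\le M$ and all $\omega_c>0$. At strong coupling they are off-equatorial.
2. At weak coupling the floating radius is $r_f=(M/a)^{1/3}(\omega_c^{-1}-2a)-M+O(M^2\omega_c)$.
3. Wide bound orbits of any shape outspiral. At weak coupling, their threshold is the circular one to leading order.

The first two results follow from the usual low-frequency expansion of the fluxes. The third is a theorem about the leading-order equation of motion.

Several ingredients are known. Off-equatorial circular ("halo") orbits in Wald's field were studied without radiation by Kovář *et al.* [7], and the stability of equatorial orbits by Tursunov *et al.* [8]. Gal'tsov [9] computed weak-field radiation reaction in Kerr, including the horizon's torque on a particle at rest. Adiabatic inspirals of charges without a magnetic field were studied in Ref. [10]. Our effect should be distinguished from the disputed "orbital widening" around non-rotating BHs [11, 12], since it vanishes at $a=0$.

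Section II finds the stable wide orbits and Sec. III derives the dissipative forces. The results are in Sec. IV, and we conclude in Sec. V. The theorem is proved in Appendix A. We use Gaussian units with $G=c=1$.

## II. Setup

### A. Weakly magnetized Kerr BH

We write the Kerr metric as

$$ds^2=-N^2dt^2+\rho^2(d\phi-\Omega_Z\,dt)^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2 ,$$

and set $z=r\cos\theta$. At large $r$ we have $N\simeq1-M/r$, $\Omega_Z\simeq2aM/r^3$ and $\rho\simeq r\sin\theta$. The horizon lies at $r_+=M+\sqrt{M^2-a^2}$ and rotates with angular velocity $\Omega_H=a/(2Mr_+)$.

As in Ref. [5], the test field is $A_\mu=\tfrac12B_0\,g_{\mu\phi}$. This is Wald's solution with BH charge $2aMB_0$; other charges are treated in Sec. IV D. For a particle of mass $m$ and charge $q$ we define

$$\omega_c=\frac{qB_0}{m},\qquad b=a\omega_c,\qquad r_c=\Big(\frac{M}{\omega_c^2}\Big)^{1/3}. \tag{1}$$

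We take $a>0$ and, unless stated otherwise, $\omega_c>0$.

### B. Wide circular orbits

Let $\mathcal L$ be the canonical angular momentum per unit mass. Since $A_t=-\Omega_ZA_\phi$, the normalization of the four-velocity gives the exact effective potential

$$V=\Omega_Z\mathcal L+N\sqrt{1+P^2},\qquad P=\frac{\mathcal L}{\rho}-\frac{\omega_c\rho}{2}. \tag{2}$$

Circular orbits are critical points of $V$ at fixed $\mathcal L$, and minima are stable. The orbital frequency is

$$\Omega=\frac{\partial V}{\partial\mathcal L}=\Omega_Z+\frac{NP}{\rho\sqrt{1+P^2}}. \tag{3}$$

Put $\mathcal L=\omega_cR^2/2$, $\rho=R+y\sqrt{M/R}/\omega_c$ and $z=Rs$. As $R\to\infty$,

$$\frac RM\,(V-1)\to\frac{y^2}{2}+u(s),\qquad u(s)=-\frac1{(1+s^2)^{1/2}}+\frac{b}{(1+s^2)^{3/2}} . \tag{4}$$

The convergence holds with all derivatives on bounded sets of $(y,s)$. Each strict minimum of $u$ therefore gives a stable circular orbit of the exact problem for all large $R$.

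In terms of the polar angle, $u=-\sin\theta+b\sin^3\theta$. Its minimum lies at

$$\sin^2\theta_*=\min\Big(1,\frac1{3b}\Big). \tag{5}$$

The equator is always a critical point, with $u(0)=b-1$ and $u''(0)=1-3b$. For $b>1/3$ it is unstable, and a mirror pair of halo orbits takes over, with $\min u=-\tfrac23(3b)^{-1/2}$. There are no other critical points.

At leading order, $\partial_\rho V=0$ gives $\omega_cP=M\rho\,(1-3b\sin^2\theta)/r^3$. Equation (3) then yields the frequency of the stable orbit:

$$\Omega\simeq\begin{cases}\dfrac{(1-b)M}{\omega_cr^3}, & b\le1/3,\\[2mm] \dfrac{2aM}{r^3}, & b\ge1/3.\end{cases} \tag{6}$$

The stable orbit is thus prograde for every $b>0$. Halo orbits rotate at the frame-dragging frequency, however strong the field.

## III. Radiation reaction

### A. Fluxes from a slow circular orbit

For $M\omega\ll1$, a Kerr BH absorbs a corotating electromagnetic dipole wave with probability [13]

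$$\mathcal T=\tfrac{32}{9}M^3r_+\,(\omega-\Omega_H)\,\omega^3 .$$

Consider a circularly polarized plane wave along the axis, with electric field of magnitude $\mathcal E_\perp$. It carries the flux $\mathcal E_\perp^2/4\pi$ and has cross section $3\pi\mathcal T/\omega^2$. By duality, its electric and magnetic fields each account for half of the absorption. A uniform electric field rotating at frequency $\omega$ therefore deposits the power

$$\tfrac43M^3r_+\,\omega(\omega-\Omega_H)\,\mathcal E_\perp^2 . \tag{7}$$

Now take a charge on a circular orbit at any latitude, with $M/r\ll1$ and $|\Omega|r\ll1$. The rotating part of its field at the BH has $\mathcal E_\perp=q\rho/r^3$. Equation (7) and Larmor's formula give

$$\dot E^H=\tfrac43q^2M^3r_+\,\Omega(\Omega-\Omega_H)\frac{\rho^2}{r^6},\qquad \dot E^\infty=\tfrac23q^2\rho^2\Omega^4 . \tag{8}$$

For $a=0$ and $\theta=\pi/2$, these reduce to the large-radius Teukolsky results of Ref. [4].

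The torque on the particle is $-(\dot E^H+\dot E^\infty)/\Omega$. Using $2M^3r_+\Omega_H=aM^2$, we find

$$m\dot{\mathcal L}=\tfrac23q^2\rho^2\left[\frac{aM^2}{r^6}\Big(1-\frac{\Omega}{\Omega_H}\Big)-\Omega^3\right]. \tag{9}$$

The part that survives at $\Omega=0$ is the tidal friction of Ref. [9]. It is the electric dual of the King–Lasota alignment torque [14].

### B. Equation of motion for general orbits

At large $r$ and low speed, the conservative Lagrangian per unit mass is $\tfrac12\dot{\mathbf x}^2+\tfrac12\omega_c\rho^2\dot\phi-U$, where

$$U=-\frac Mr+\frac{bM\rho^2}{r^3}=\frac M\rho\,u(z/\rho). \tag{10}$$

The second term is $-qA_t/m$.

There are two dissipative forces. The local self-force and the weak-field tail combine into the Abraham–Lorentz force $m\tau\dddot{\mathbf x}$, with $\tau=2q^2/3m$ and with gravity included in the acceleration [15, 11].

The second force comes from the dipole $\mathbf d$ induced on the BH, which we treat as in the worldline description of absorption [16]. By axial symmetry, the dissipative response to a static field is $\mathbf d=\chi\,\hat{\mathbf z}\times\boldsymbol{\mathcal E}$. For a slowly rotating field this absorbs the power $\boldsymbol{\mathcal E}\cdot\dot{\mathbf d}=-\chi\omega\mathcal E_\perp^2$, so Eq. (7) fixes $\chi=\tfrac23aM^2$.

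The particle supplies $\boldsymbol{\mathcal E}=-q\mathbf x/r^3$. Since $\mathbf d\perp\mathbf x$, it feels the force

$$-\frac{q\,\mathbf d}{r^3}=m\,h\,\hat{\mathbf z}\times\mathbf x,\qquad h=\frac{\tau aM^2}{r^6}.$$

We reduce the order of the equation of motion in the Ford–O'Connell form [17], $\ddot{\mathbf x}=\mathbf G+\tau\dot{\mathbf G}$. This agrees with the Landau–Lifshitz form to first order in $\tau$. In terms of $\mathbf w=\dot{\mathbf x}-\tau\mathbf G$ it reads

$$\dot{\mathbf x}=\mathbf w+\tau\mathbf G,\qquad \dot{\mathbf w}=\mathbf G\equiv-\nabla U+\omega_c\,\dot{\mathbf x}\times\hat{\mathbf z}+h\,\hat{\mathbf z}\times\mathbf x . \tag{11}$$

The energy and angular momentum per unit mass are

$$E=\tfrac12|\mathbf w|^2+U,\qquad \mathcal L=(\mathbf x\times\mathbf w)_z+\tfrac12\omega_c\rho^2 . \tag{12}$$

Equation (11) omits relativistic and higher-multipole corrections, which power counting places at relative order $M/r$. It also omits the velocity-dependent horizon force, which is the term $\Omega/\Omega_H$ in Eq. (9). The near-zone form of the tail does not apply to gyration when $\omega_cr\gtrsim1$, but there the local force dominates the damping.

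All of these corrections become small as $r\to\infty$, for any $a$ and $\omega_c$. They are also small at the floating radius when $M\omega_c\ll1$.

## IV. Results

### A. Floating at every spin and field strength

Along a family of circular orbits, the energy changes by $m\Omega\,d\mathcal L$. By Eq. (9), a slow prograde orbit therefore floats precisely when

$$(r^2\Omega)^3<aM^2\,(1-\Omega/\Omega_H). \tag{13}$$

On both branches of Eq. (6), the left side falls as $r^{-3}$ and the right side tends to $aM^2$. Hence **the stable wide orbits float for every $a>0$ and every $\omega_c>0$.**

The fraction of the extracted power that escapes to infinity is

$$\frac{\dot E^\infty}{|\dot E^H|}\simeq\begin{cases}\dfrac{(1-b)^3M}{a\omega_c^3r^3}, & b\le1/3,\\[2mm] \dfrac{8a^2M}{r^3}, & b\ge1/3.\end{cases} \tag{14}$$

The particle asymptotically keeps all of it. On the halo branch the ratio does not depend on $\omega_c$, so increasing the field never switches the effect off. It only narrows the cone (5).

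Substituting $\mathcal L\simeq\tfrac12\omega_cr^2\sin^2\theta_*$ in Eq. (9), the factor $\sin^2\theta_*$ cancels and $m\omega_cr^5\dot r=\tfrac23q^2aM^2$. On both branches,

$$r(t)\simeq\left(\frac{4qaM^2}{B_0}\,t\right)^{1/6}. \tag{15}$$

For $\omega_c<0$, the slow equatorial orbit has $\Omega<0$ and $\mathcal L<0$. The torque (9) is positive, so that orbit shrinks.

**Strong gravity.** Halo orbits also float close to the BH. To see this, let $a/M\to0$ at fixed $b$ and $r$, so that $M\omega_c\to\infty$. The particle is then tied to the field line $\rho=R$, along which Eq. (2) becomes

$$V=N+\frac{bMR^2}{r^3},\qquad N=\sqrt{1-2M/r}.$$

The off-equatorial critical points have $\sin^2\theta=1/(3bN)$, and exist wherever $3bN>1$. At these points $d^2V/dr^2=M(2-5M/r)/(r^3N^3)$, so they are stable for $r>5M/2$. Since $dV/dr=0$, the condition $\partial_\rho V=0$ gives $P=o(a)$. Thus $\Omega\simeq2aM/r^3$, and $\Omega/\Omega_H\to8M^3/r^3<1$.

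Every Teukolsky mode contributes to $\dot E^H$ with the sign of $\Omega(\Omega-\Omega_H)$ [18]. The horizon torque is therefore at least its dipole part. In this limit the dipole part is

$$\tfrac83q^2M^4\,\Phi(r)^2\sin^2\theta\,(\Omega_H-\Omega).$$

Here $\Phi\sim r^{-2}$ is the decaying solution of the static dipole equation

$$(1-2M/r)(r^2\Phi')'=2\Phi . \tag{16}$$

By the maximum principle, $\Phi$ has no zeros for $r>2M$. The horizon torque is thus of order $a$, while the torque from radiation to infinity is $O(\Omega^3)=O(a^3)$. For slow rotation, stable halo orbits therefore float at every radius where they exist, down to $r=5M/2$ if $b>\sqrt5/3$.

### B. The floating radius

For $b\ll1$, the radius $r_f$ at which the fluxes balance lies in the weak field. Setting $\Omega=M/(\omega_cr^3)$ in Eq. (13) gives

$$r_f^3\simeq r_*^3\,(1+2Mr_+\omega_c^2),\qquad r_*\equiv\frac{(M/a)^{1/3}}{\omega_c}=b^{-1/3}r_c . \tag{17}$$

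We can go one order further in the limit $M\omega_c\to0$ at fixed $a/M$. The dipole moment seen at infinity is set by the growing solution of Eq. (16), $r-2M$. The field applied to the BH is set by the decaying solution, $r^{-2}(1+M/r+\dots)$.

Spin enters the metric only at orders $aM/r^2$ and $a^2/r^2$, so it leaves these first corrections unchanged. Higher multipoles, finite-frequency effects and $\Omega/\Omega_H$ all enter at relative order $M^2\omega_c^2$. The fluxes (8) are therefore multiplied by $1+2M/r$ at the horizon and by $1-4M/r$ at infinity, in agreement with Eqs. (39) and (46) of Ref. [4]. They balance when

$$r^2\Omega=(aM^2)^{1/3}(1+2M/r). \tag{18}$$

The exact condition for a circular equatorial orbit is

$$u^t\Big[\Omega^2-\frac{M(1-a\Omega)^2}{r^3}\Big]+\omega_c\Big[\Omega+\frac{aM(1-a\Omega)}{r^3}\Big]=0 .$$

Near $r_*$ we have $u^t\simeq1+M/r$ and $M/(\omega_c^2r^3)\simeq b$. To the required order, this condition becomes

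$$r^2\Omega=\frac{M}{\omega_cr}\Big(1+\frac Mr-2b\Big).$$

Comparing with Eq. (18), we obtain

$$r_f=\Big(\frac Ma\Big)^{1/3}\Big(\frac1{\omega_c}-2a\Big)-M+O(M^2\omega_c). \tag{19}$$

For $a=0.7M$, this gives $8.7M$ at $M\omega_c=0.1$ and $9.9M$ at $M\omega_c=0.09$. These values are consistent with the numerical evolutions of Ref. [5], where a particle starting at $9M$ outspirals in the first case and inspirals in the second.

### C. Non-circular orbits

We now drop the restriction to circular motion. The following statement assumes neither integrability nor orbit averaging.

**Theorem.** *Let $b>0$, $0<\tau\omega_c\le1$ and $0<\delta<1$. Consider solutions of Eq. (11) that are initially bound, with $E\le-\delta M/\rho$.*

*(i) There is a radius $\rho_0$, with $\rho_0/r_c$ depending only on $b$ and $\delta$, such that the following holds if $\rho(0)\ge\rho_0$. The solution exists for all $t>0$, $\sin\theta$ stays bounded away from zero, and*

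$$\rho^6\simeq\frac{4qaM^2}{B_0}\int_0^t\sin^6\theta\,dt'\qquad(t\to\infty). \tag{20}$$

*Moreover, $\rho E/M$ converges to a critical value of $u$.*

- *If the limit is $\min u$, then $\rho|\mathbf w|^2/M\to0$, $\sin\theta\to\sin\theta_*$, and Eq. (15) holds. This is always the case when $b\le1/3$ or $b\ge1$.*
- *When $1/3<b<1$, the only other possible limit is $b-1$, the value for the unstable equatorial orbit. It is excluded if $E\le(b-1-\delta)M/\rho$ initially.*

*(ii) There is $b_0>0$, depending only on $\delta$, such that for $b<b_0$ one can take $\rho_0=(1+\delta)r_*$.*

*(iii) There is a radius $\rho_1$, with $\rho_1/r_c$ depending only on $\delta$, such that for $b<b_0$ every solution with $\rho_1\le\rho(0)\le(1-\delta)r_*$ reaches $\rho=\rho_1$ in finite time, staying in $\rho<r_*$ on the way.*

Part (i) shows that every such orbit outspirals and extracts energy. Although $E$ may drop at first, it then rises to zero as $\rho$ grows. When the limit is $\min u$, the energy in gyration and vertical oscillation becomes negligible compared with the binding energy. In this sense the floating orbits are attractors.

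Parts (ii) and (iii) show that the threshold is sharp as $b\to0$. The fate of a bound orbit is then decided by its initial distance from the axis. Its eccentricity and inclination do not matter.

The exceptional limit in part (i) does occur, for example for exactly equatorial data. We have not proved that such data have measure zero. They still outspiral as $t^{1/6}$, by Eq. (20).

### D. Arbitrary BH charge

For a BH of charge $Q$, Wald's potential acquires the additional term $(aB_0-Q/2M)\,g_{\mu t}$. At leading order, and up to a constant, Eq. (10) becomes

$$U=-\frac{\alpha M}{r}+\frac{bM\rho^2}{r^3},\qquad\alpha=1+2b-\frac{qQ}{mM}.$$

The horizon force is unchanged. For $\alpha>0$, the proof of part (i) applies with $M\to\alpha M$ and $b\to b/\alpha$ in $U$, because it uses only that $h$ is a positive multiple of $\tau r^{-6}$.

The law (15) is unchanged, and the cone becomes $\sin^2\theta_*=\min(1,\alpha/3b)$. For a neutral BH the halo branch starts at $b=1$, and $\sin^2\theta_*\to2/3$ as $b\to\infty$.

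## V. Conclusions

Energy extraction by a charge around a magnetized Kerr BH requires neither circular motion nor a moderate field. The vertical instability at strong coupling moves the floating orbits onto a cone, where the outspiral continues at the same radial rate. At large distances the horizon torque prevails for bound orbits of any shape, while radiation damps their oscillations.

These results have a definite scope. The theorem is exact for Eq. (11), but the corrections to that equation are estimated rather than bounded. Strong gravity was treated only for circular halo orbits at slow rotation. The late-time limit applies only while $B_0r\ll1$, so that the field remains a test field.

The drift is also extremely slow for elementary charges. For an electron, with $B_0=10^8$ G and a rapidly spinning $10M_\odot$ BH, Eq. (15) gives about $10^{23}$ years at $r=10M$. As noted in Ref. [5], plasma effects should dominate in a real accretion flow. It remains to find the innermost floating halo orbit at high spin, which calls for a numerical solution of the Teukolsky equation.

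## Appendix A: Proof of the theorem

We first build functions close to $\rho^2/2$ that are monotonic along the motion. We then show that the rescaled energy can cross non-critical values only downwards.

### 1. Balance laws

Measure time in units of $1/\omega_c$ and length in units of $r_c$. Then $r_*=b^{-1/3}$ and $0<\tau\le1$. With $k=r^{-3}$,

$$h=\tau bk^2,\qquad\kappa\equiv\frac{\partial_\rho U}{\rho}=k(1+2b-3b\sin^2\theta),\qquad U_z\equiv\partial_zU=kz(1-3b\sin^2\theta).$$

Let $\zeta$, $W$ and $\Gamma$ be the horizontal parts of $\mathbf x$, $\mathbf w$ and $\mathbf G$, written as complex numbers. Equation (11) gives $G_z=-U_z$ and

$$\dot\zeta=W+\tau\Gamma=i\,[\Gamma+(\kappa-ih)\zeta]. \tag{A1}$$

This is linear in $\Gamma$, so Eq. (11) is a smooth first-order system for $(\mathbf x,\mathbf w)$.

Differentiating Eq. (12) gives $\dot E=-\tau|\mathbf G|^2+h\,\mathrm{Im}(\bar\zeta\dot\zeta)$ and $\dot{\mathcal L}=h\rho^2-\tau\,\mathrm{Im}(\dot{\bar\zeta}\,\Gamma)$. Inserting Eq. (A1), we obtain the exact relations

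$$\dot E=-\tau|\Gamma|^2-\tau U_z^2+h\,[\kappa\rho^2+\mathrm{Re}(\bar\zeta\Gamma)], \tag{A2}$$

$$\dot{\mathcal L}=h\rho^2+\tau|\Gamma|^2+\tau\kappa\,\mathrm{Re}(\bar\zeta\Gamma)-\tau h\,\mathrm{Im}(\bar\zeta\Gamma). \tag{A3}$$

Fix $0<\eta\le\delta/4$ such that $[-\eta,0)$ contains no critical value of $u$. For $b\le1/6$ we take $\eta=\delta/4$. We work in the region

$$\mathcal D=\{\rho\ge\rho_1,\ E\le-\eta/(4\rho)\},$$

with $\rho_1$ large, and set $\epsilon=\rho^{-3/2}$. Implied constants, and positive constants denoted by $c$, depend only on $\delta$ and $b$. For $b\le1/6$ they depend only on $\delta$.

Since $E\ge U\ge-1/r$, in $\mathcal D$ we have $r\le4\rho/\eta$ and $|\mathbf w|^2\le2/\rho$. Together with Eq. (A1), this gives

$$c\,\epsilon^2\le k\le\epsilon^2,\qquad\kappa=O(\epsilon^2),\qquad h=O(\epsilon^4),\qquad \mathbf w,\ \mathbf G,\ \dot{\mathbf x}=O(\epsilon\rho).$$

### 2. Monotonic functions

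The third term of Eq. (A3) has no definite sign. We remove it by defining $J=\mathcal L-\tau\kappa\,\mathrm{Re}(\bar\zeta W)$. Since $\dot W=\Gamma$,

$$\dot J=h\rho^2+\tau|\Gamma|^2-\tau h\,\mathrm{Im}(\bar\zeta\Gamma)-\tau\kappa\,\mathrm{Re}(\dot{\bar\zeta}\,W)-\tau\dot\kappa\,\mathrm{Re}(\bar\zeta W). \tag{A4}$$

Let $D=|\Gamma|+\epsilon^4\rho$. By Eq. (A1), both $\dot\zeta$ and $W$ equal $i\kappa\zeta+O(D)$. Hence

$$\mathrm{Re}(\dot{\bar\zeta}\,W)=\kappa^2\rho^2+O(\epsilon^2\rho D+D^2),\qquad\mathrm{Re}(\bar\zeta W)=O(\rho D),\qquad\dot\rho=O(D).$$

The function $\kappa(\rho,z)$ is homogeneous of degree $-3$ and even in $z$, so

$$\dot\kappa=O(\epsilon^2D/\rho+\epsilon^3|z|/\rho).$$

The last three terms of Eq. (A4) therefore sum to

$$-\tau\kappa^3\rho^2+\tau\,O(\epsilon^4\rho D+\epsilon^2D^2+\epsilon^3|z|D).$$

We now use $\epsilon^4\rho D\le\epsilon D^2+\epsilon^7\rho^2$ and $\epsilon^3|z|D\le\epsilon D^2+\epsilon^5z^2$. Together with Eq. (A2), this shows that $\Lambda_\pm=J\mp2E$ satisfy

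$$\frac{\dot\Lambda_\pm}{\tau}=\rho^2(bk^2-\kappa^3)+(1\pm2)|\Gamma|^2\pm2U_z^2+O\big(\epsilon|\Gamma|^2+\epsilon^5z^2+\epsilon^7\rho^2+b\epsilon^6\rho^2\big). \tag{A5}$$

Directly from the definitions, we also have

$$2\Lambda_\pm=\rho^2\,[1+O(\epsilon)]. \tag{A6}$$

We apply Eq. (A5) in three regimes.

**(a) Fixed $b$ and large $\rho_1$.** Since $z=O(\rho)$,

$$\dot\Lambda_+=h\rho^2[1+O(\epsilon)]+\tau[3+O(\epsilon)]\,|\Gamma|^2+2\tau U_z^2\ \ge\ c\,\tau b\rho^{-4}. \tag{A7}$$

**(b) Small $b$ and $\rho\ge(1+\delta/2)r_*$.** For $b\le1/6$ we have $|U_z|\ge k|z|/2$. The error $\epsilon^5z^2$ is then $O(\epsilon U_z^2)$, and is absorbed by the $U_z^2$ term.

Also $\kappa\le(1+2b)k$ and $k\le\epsilon^2\le b/(1+\delta/2)^3$. For small $b$ this gives $bk^2-\kappa^3\ge c\,bk^2$. The last two errors in Eq. (A5) are $O(\epsilon bk^2\rho^2)$, with $\epsilon\le\sqrt b$. Thus $\dot\Lambda_+\ge c\,\tau b\rho^{-4}$ again.

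**(c) Small $b$ and $\rho_1\le\rho\le(1-\delta/2)r_*$.** Now $b\le(1-\delta/2)^3\epsilon^2$. We also have $\kappa\ge(1-b)k$ and $k\ge\epsilon^2(1-3z^2/2\rho^2)$. Therefore

$$\rho^2(bk^2-\kappa^3)\le-c\,\epsilon^6\rho^2+6\epsilon^2U_z^2 .$$

For large $\rho_1$, the negative terms in Eq. (A5) absorb the rest, and $\dot\Lambda_-\le-c\,\tau\epsilon^6\rho^2$.

### 3. The rescaled energy

In the rest of this appendix, let

$$R=\sqrt{2\Lambda_+},\qquad e=RE,\qquad s=z/R,\qquad p=\sqrt R\,w_z .$$

By Eqs. (10) and (A6), $U_z=R^{-2}[u'(s)+O(\epsilon)]$ and

$$e=\tfrac12R|W|^2+\tfrac12p^2+u(s)+O(\epsilon). \tag{A8}$$

**Lemma.** *Let $I\subset(-\infty,0)$ be a compact interval of positive length containing no critical value of $u$. There are $\rho_I$, $c_I>0$ and a function $\psi=O(\epsilon)$ such that*

$$\frac d{dt}(e+\psi)\le-c_I\,\tau R^{-3} \tag{A9}$$

*at all points of $\mathcal D$ with $e\in I$ and $\rho\ge\rho_I$. Moreover, $e$ cannot cross $I$ upwards while the solution stays in $\mathcal D$ with $\rho\ge\rho_I$.*

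*Proof.* Equation (A5) gives $\dot\Lambda_+=\tau\,O(|\mathbf G|^2+\epsilon^4\rho^2)$. In particular, $\dot R=O(\epsilon^2\rho)$. Inserting this bound and Eq. (A2) in $\dot e=R\dot E+E\dot\Lambda_+/R$, we find

$$\dot e\le-\tau R^{-3}\big[\tfrac12R^4|\Gamma|^2+u'(s)^2+O(\epsilon)\big].$$

The bracket degenerates where $u'=0$. We cure this with a small virial term, a standard device for partially damped systems [19]. Take $\psi=-\nu\tau zw_z/R^2$ with $0<\nu\le1$, so that $\psi=O(\epsilon)$. Since

$$\frac{d}{dt}(zw_z)=R^{-1}\,[p^2-su'+O(\epsilon)],$$

we obtain

$$\frac d{dt}(e+\psi)\le-\tau R^{-3}\big[\tfrac12R^4|\Gamma|^2+u'^2+\nu(p^2-su')+O(\epsilon)\big]. \tag{A10}$$

Enlarge $I$ slightly to an interval $I'$ with the same properties. The set $K=\{(s,p):\tfrac12p^2+u(s)\in I'\}$ is compact, because $u\to0$ at infinity.

At points of $K$ where $u'=0$ we have $p\ne0$, since $I'$ contains no critical value. Hence $p^2-su'$ has a positive lower bound on a neighborhood of these points. On the rest of $K$, $u'^2$ has a positive lower bound. For small $\nu$, therefore,

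$$u'^2+\nu(p^2-su')\ge2c_I>0\quad\text{on }K .$$

Now let $e\in I$, with $\rho$ large. If $(s,p)\in K$, Eq. (A10) gives Eq. (A9). Otherwise, Eq. (A8) forces $R|W|^2$ to exceed a positive constant. By Eq. (A1), $R^4|\Gamma|^2$ is then at least of order $R^3$, while the other terms in the bracket are bounded. Equation (A9) follows again.

Finally, while $e$ remains in $I$ it can rise by at most $2\sup|\psi|$. This is less than the length of $I$ when $\rho_I$ is large. ∎

For $I_0=[-\eta,-\eta/2]$, the constants can be chosen uniformly in $0\le b\le1/6$, by including $b$ in the compactness argument.

### 4. Outspiral and inspiral

Take $\rho_1\ge\rho_{I_0}$. Initially $e\le-\delta[1+O(\epsilon)]<-\eta$. By the lemma, $e<-\eta/2$ as long as the solution remains in $\mathcal D$. By Eq. (A6), it can then leave $\mathcal D$ only through $\rho=\rho_1$.

In regime (c), $\Lambda_-$ decreases at a rate bounded away from zero. If $\rho(0)\le(1-\delta)r_*$, Eq. (A6) keeps $\rho$ below $(1-\delta/2)r_*$. Since $\Lambda_->0$ in $\mathcal D$, the solution must reach $\rho_1$ in finite time. This proves (iii).

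For (i) take $\rho_0=2\rho_1$, and for (ii) take $\rho_0=(1+\delta)r_*$. In both cases $\Lambda_+$ increases, so Eq. (A6) keeps the solution in regime (a) or (b), respectively. Its velocity is bounded, so it exists for all time, and $\sin\theta\ge\eta/4$. The inequality $\dot\Lambda_+\ge c\,\tau b\rho^{-4}$ gives $R\to\infty$.

From here on $b$ and $\tau$ are fixed, and Eq. (A7) applies at late times. Let $Y=\int_0^th\rho^2\,dt'$. Equation (A2) gives

$$\tau|\mathbf G|^2\le-2\dot E+O(\epsilon^2)\,h\rho^2 .$$

Since $E$ is bounded, $\int_0^t\tau|\mathbf G|^2dt'=O(1)+o(Y)$. Integrating Eq. (A7) then yields $\Lambda_+=Y[1+o(1)]+O(1)$.

It follows that $Y\to\infty$ and $\rho^2\simeq2Y$. Using $\dot Y=\tau b\sin^6\theta/\rho^4$, we find

$$\frac{d}{dt}(2Y)^3=6\tau b\sin^6\theta\,[1+o(1)].$$

In the original units, the coefficient $6\tau b$ becomes $6\tau aM^2/\omega_c=4qaM^2/B_0$. This proves Eq. (20).

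### 5. Convergence

The function $e(t)$ is bounded and stays below $-\eta/2$. Suppose that its lower and upper limits differ. It then crosses some interval free of critical values upwards at arbitrarily large $\rho$, contradicting the lemma. Hence $e$ converges.

If the limit were not a critical value, Eq. (A9) would hold at all late times. By Eq. (20), $R^{-3}$ is of order $t^{-1/2}$, which is not integrable. Then $e+\psi\to-\infty$, a contradiction.

By Sec. II B, the negative critical values are $\min u$ and, for $1/3<b<1$, also $b-1$. Suppose that $E\le(b-1-\delta)/\rho$ initially. We apply the lemma to an interval just below $b-1$, enlarging $\rho_1$ if necessary. This excludes the limit $b-1$.

Finally, suppose that $e\to\min u$. Equation (A8) then forces each of the non-negative quantities $R|W|^2$, $p^2$ and $u(s)-\min u$ to tend to zero. Thus $\rho|\mathbf w|^2\to0$ and $\sin\theta\to\sin\theta_*$. With $r=\rho/\sin\theta$, Eq. (20) becomes Eq. (15). This completes the proof of (i) and (ii). ∎
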